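\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{\indent\sc Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\sw}{\operatorname{sw}}
\newcommand{\HM}{\widehat{HM}_\bullet}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Torus leaves and plurisubharmonic functions]
{On the neighborhood of a torus leaf and extension of plurisubharmonic functions}
\author{Claude}
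\date{Autonomous unpublished manuscript}

\begin{abstract}
Let an elliptic curve $Y$ in a complex surface $X$ be a leaf of a holomorphic
foliation whose holonomy contains an irrationally indifferent non-linearizable
germ. Koike and Ogawa proved that $(Y,X)$ is then of Ueda type $(\gamma)$.
We strengthen this by showing that every plurisubharmonic function on a
punctured neighborhood of $Y$ extends across $Y$.
We also prove two theorems in which no foliation is given.
A smooth compact curve of self-intersection zero, of any genus and in any
surface, defines a semi-positive line bundle if and only if it is of type
$(\beta)$; this settles a conjecture of Koike.
An elliptic curve of self-intersection zero is of type $(\alpha)$ if and only if
some strictly plurisubharmonic function tends to infinity along it.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex surface, not necessarily compact, and let $Y\subset X$ be a
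connected smooth compact curve with $(Y^2)=0$.
We write $[Y]$ for the associated line bundle, $N=[Y]|_Y$ for the normal bundle,
and $d_Y$ for the distance to $Y$.
A \textit{punctured neighborhood} of $Y$ is a set $V\setminus Y$, where $V$ is an
open neighborhood of $Y$.
This paper is about the plurisubharmonic (psh) functions on such sets.

Ueda \cite{U} compared $[Y]$ with the unitary flat extension of $N$ to a tubular
neighborhood. The pair $(Y,X)$ has type $(\alpha)$ if the two bundles differ at
some finite order along $Y$, type $(\beta)$ if they are isomorphic near $Y$, and
type $(\gamma)$ otherwise.
In the first two cases some psh function on a punctured neighborhood tends to
$+\infty$ along $Y$.

The known examples of type $(\gamma)$ come from dynamics.
Call a germ $f\in{\rm Diff}(\C,0)$ a \textit{Cremer germ} if $|f'(0)|=1$, $f'(0)$
is not a root of unity, and $f$ is not linearizable.
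The main theorem of Koike and Ogawa \cite[Theorem 1.1]{KO} says that an elliptic
leaf whose holonomy contains a Cremer germ is of type $(\gamma)$.
They deduce it from a bound for functions that are continuous on $V$, with values
in $\R\cup\{\infty\}$, and pluriharmonic on $V\setminus Y$.
They also treat psh functions with the same continuity, provided that the holonomy
along some homotopically non-trivial loop has finite order
\cite[Theorem 1.5]{KO}. Our main result has none of these restrictions.

\begin{theorem}\label{thm:ext}
Let $Y\subset X$ be an elliptic curve which is a leaf of a non-singular
holomorphic foliation $\mathcal F$ defined near $Y$.
Suppose that the holonomy group of $Y$ contains a Cremer germ.
Then, for every open neighborhood $V$ of $Y$, every psh function on
$V\setminus Y$ extends to a psh function on $V$.
\end{theorem}

No regularity or growth of the function is assumed.
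The conclusion excludes types $(\alpha)$ and $(\beta)$ at once, so
Theorem \ref{thm:ext} contains \cite[Theorems 1.1, 1.3 and 1.5]{KO}.
Together with the list in \cite[Theorem 3.2]{KO}, it shows that the extension
property characterizes type $(\gamma)$ among elliptic leaves with unitary linear
holonomy.

One would like the extension property to characterize type $(\gamma)$ with no
foliation at all. We do not prove this in full (see Question \ref{q}).
The next two theorems exclude, without a foliation, two classes of functions that
tend to $+\infty$: those of polynomial growth, in any genus, and the strictly psh
ones, in genus one.

\begin{theorem}\label{thm:beta}
Let $Y\subset X$ be a connected smooth compact curve of any genus with $(Y^2)=0$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $(Y,X)$ is of type $(\beta)$.
\item[(ii)] $[Y]$ is semi-positive, that is, it has a $C^\infty$ Hermitian metric
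on $X$ with semi-positive curvature.
\item[(iii)] Near $Y$, the bundle $[Y]$ has a metric with locally bounded psh
weights.
\item[(iv)] $(Y,X)$ is not of type $(\alpha)$, and some psh function $\Phi$ on a
punctured neighborhood satisfies $\Phi\to+\infty$ and $\Phi=O(d_Y^{-a})$ as
$d_Y\to0$, for some $a>0$.
\item[(v)] $Y$ lies in a locally pseudoconvex domain which is relatively compact
in a connected non-compact K\"ahler open subset of $X$.
\end{enumerate}
\end{theorem}

Small neighborhoods of $Y$ are K\"ahler, so one sufficiently small pseudoconvex
neighborhood is enough for (v). No boundary regularity is required.

The equivalence of (i) and (ii) is Koike's conjecture, stated as
\cite[Conjecture 1.7]{KO}.
It was known for compact $X$, through work of Brunella \cite{Br},
Koike \cite{K1,K2} and Ohsawa (see the Addendum in \cite{KO}).
The non-compact case is recorded as a conjecture in \cite[\S 2]{CFSTZ}.
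Koike and Takakura \cite{KT} recently obtained type $(\beta)$ from a fundamental
system of pseudoconvex neighborhoods. Their theorem holds in all dimensions, but
it assumes a holomorphic retraction onto $Y$.

\begin{corollary}\label{cor:genus}
Let $Y$, of any genus, be a compact leaf of a non-singular holomorphic foliation.
Suppose that its holonomy group is abelian and contains a Cremer germ.
Then $(Y,X)$ is of type $(\gamma)$, $[Y]$ is not semi-positive, and no
sufficiently small neighborhood of $Y$ is locally pseudoconvex.
\end{corollary}

In particular, the question on ``Case X'' at the end of \cite[\S 6]{KO} has a
negative answer. Our last result is the converse of \cite[Theorem 1]{U} in genus
one.

\begin{theorem}\label{thm:alpha}
Let $Y\subset X$ be an elliptic curve with $(Y^2)=0$.
Then $(Y,X)$ is of type $(\alpha)$ if and only if some $C^\infty$ strictly psh
function on a punctured neighborhood tends to $+\infty$ along $Y$.
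In particular, there is no such function when $N$ is non-torsion.
\end{theorem}

Chen, Filip, Sun, Tosatti and Zhang \cite{CFSTZ} showed that an elliptic curve is
never of type $(\gamma)$ if it is anticanonical or if $X$ is compact.
This gives Theorem \ref{thm:alpha} in those cases, including the non-Steinness
conjectured by Brunella for blow-ups of the plane at nine points.
What is new in Theorem \ref{thm:alpha} is the case of type $(\gamma)$.

Let us indicate the proofs.
As in \cite{KO}, Theorem \ref{thm:ext} starts from a hedgehog $K$ of
P\'erez-Marco that is invariant under the holonomy.
The leaves through $K$ may be copies of $\C$, on which a psh function is not known
to be bounded. We therefore work outside $K$, in thin bands around
P\'erez-Marco's quasi-invariant curves \cite{P2}.
Through each point of a band we construct a complex curve, in general not a leaf,
whose boundary lies partly in the band and partly in a fixed compact set disjoint
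from $Y$. The maximum principle on these curves gives a uniform bound.

For Theorem \ref{thm:beta}, we show that $\Phi$ solves the homogeneous
Monge--Amp\`ere equation, as in the smooth setting of \cite{Br,K1}, and we derive a
pseudoconvex neighborhood from this.
We then show that its Green function with pole along $Y$ is pluriharmonic.
Proving pluriharmonicity by integration by parts is a classical device (see for
instance \cite{NR}); here Hadamard's variational formula controls the boundary
term.
Theorem \ref{thm:alpha} rests on Seiberg--Witten theory, which is used nowhere
else in the paper.

\vskip3mm
{\bf Plan of the paper. }
The results that we quote are collected in \S 2.
In \S 3 we estimate the holonomy outside a hedgehog, and in \S 4 we prove
Theorem \ref{thm:ext}.
Theorem \ref{thm:beta} and Corollary \ref{cor:genus} are proved in \S 5, and
Theorem \ref{thm:alpha} in \S 6.

\section{Preliminaries}

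We put $\D_r=\{|w|<r\}$ and $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$.
The canonical section of $[Y]$ is denoted by $s$.

\subsection{Hedgehogs and circle diffeomorphisms}
A germ $g$ that commutes with a Cremer germ $f$ has $|g'(0)|=1$, since otherwise
the Koenigs coordinate of $g$ would linearize $f$.

\begin{theorem}[{P\'erez-Marco; see \cite[Theorem 1.4]{KO} for (i) and \cite{P1}
for (ii)}]\label{thm:PM}
Let $f$ be a Cremer germ and let $g$ commute with $f$.
\begin{enumerate}
\item[(i)] Each neighborhood of $0$ contains a compact connected set $K$ such that
$0\in K\ne\{0\}$, $\C\setminus K$ is connected, and $f(K)=g(K)=K$.
\item[(ii)] Let $\psi_0\colon\{|\xi|>1\}\to\C\setminus K$ be conformal, with
$\psi_0(\infty)=\infty$, and put $\psi(\zeta)=\psi_0(e^{-2\pi i\zeta})$ for
$\im\zeta>0$. There are increasing real-analytic diffeomorphisms $F,G$ of $\R$,
commuting with $x\mapsto x+1$, whose holomorphic extensions satisfy
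$\psi\circ F=f\circ\psi$ and $\psi\circ G=g\circ\psi$ for small $\im\zeta>0$.
The rotation number of $F$ is irrational.
\end{enumerate}
\end{theorem}

The maps $GFG^{-1}$ and $F$ differ by an integer and have the same translation
number. Hence $FG=GF$.
Let $p_n/q_n$ be the convergents of the translation number of $F$, and put
\[
F_n=F^{q_n}-p_n,\qquad m_n(x)=|F_n(x)-x|>0 .
\]
Let $J_n(x)$ be the closed interval with endpoints $F_n^{-1}(x)$ and $F_n(x)$.

\begin{theorem}[Denjoy, Herman \cite{H}; see also \cite{Y}]\label{thm:circle}
We have $\|m_n\|_\infty\to0$ and $\|m_n'\|_\infty=\|(F^{q_n})'-1\|_\infty\to0$.
For every $x\in\R$,
\begin{equation}\label{eq:tile}
\sum_{0\le l<q_{n+1}}m_n(F^l(x))\le1,\qquad
\bigcup_{0\le l<q_{n+1}}F^l(J_n(x))+\Z=\R .
\end{equation}
\end{theorem}

\subsection{Ueda theory and pluripotential theory}
Let $t_{jk}\in{\rm U}(1)$ be constant transition functions of $N$.
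The pair $(Y,X)$ is not of type $(\alpha)$ exactly when, for each $n$, there are
local defining functions $w_j$ of $Y$ with $t_{jk}w_k=w_j+O(w_j^{n})$.
It is of type $(\beta)$ exactly when one can arrange $t_{jk}w_k=w_j$, or
equivalently when $[Y]$ has a flat Hermitian metric near $Y$.

\begin{theorem}[{\cite[Theorems 1--3]{U}}]\label{thm:U}
\begin{enumerate}
\item[(i)] In type $(\alpha)$, some smooth strictly psh function on a punctured
neighborhood tends to $+\infty$ along $Y$.
\item[(ii)] In type $(\alpha)$, a psh function on a punctured neighborhood which
is $o(d_Y^{-1/2})$ is constant near $Y$.
\item[(iii)] If $N$ is torsion, then $(Y,X)$ is of type $(\alpha)$ or $(\beta)$.
\end{enumerate}
\end{theorem}

We also use three standard facts.

(P1) A relatively compact locally pseudoconvex domain in a K\"ahler manifold
$(V,\omega)$ has a smooth exhaustion function $\rho$ with $dd^c\rho\ge-C\omega$.
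This follows from the estimate for the boundary distance in \cite{E} and
Richberg's smoothing theorem \cite[Ch.~I, \S 5]{D}.

(P2) The complement of the support of a closed positive $(1,1)$-current is locally
pseudoconvex. Indeed, if a local potential is pluriharmonic on a Hartogs figure,
the maximum principle shows that it equals its pluriharmonic extension to the hull
of the figure.

(P3) A locally bounded psh function $\Psi$ on a surface satisfies
$d\Psi\in L^2_{\rm loc}$ and
\[
\tfrac12dd^c\Psi^2=\Psi\,dd^c\Psi+d\Psi\wedge d^c\Psi,\qquad
(dd^c\Psi)^2=-dd^c(d\Psi\wedge d^c\Psi).
\]
Monge--Amp\`ere products of such functions are continuous along decreasing
sequences (\cite{BT}, \cite[Ch.~III, \S 3]{D}).

\subsection{Four-manifolds with contact boundary}
Let $W$ be a compact connected oriented $4$-manifold with a positive oriented
contact structure $\xi$ on $\partial W$.
Kronheimer and Mrowka \cite{KM1} define a set ${\rm Spin}^c(W,\xi)$, on which
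$H^2(W,\partial W;\Z)\cong H_2(W;\Z)$ acts freely and transitively, and a finitely
supported function $\sw_W\colon{\rm Spin}^c(W,\xi)\to\Z$.
A \textit{filling form} is a symplectic form $\omega$ on $W$ that induces the
orientation and is positive on $\xi$.
It determines an element $\mathfrak s_\omega\in{\rm Spin}^c(W,\xi)$, which is
constant along paths of filling forms.

(S1) \cite[Theorem 1.1]{KM1}.
If $\omega$ is a filling form, then $\sw_W(\mathfrak s_\omega)=\pm1$.
If $e\ne0$ and $\sw_W(\mathfrak s_\omega+e)\ne0$, then $\int_e\omega>0$.

(S2) \cite[Theorem D]{MR}.
Let $W'=W\cup A$, where $A$ is a symplectic cobordism from $(\partial W,\xi)$ to
$(\partial W',\xi')$. Suppose that $A$ is a symplectization near $\partial W$ and
that $H^1(A,\partial W')=0$.
Let $j\colon{\rm Spin}^c(W,\xi)\to{\rm Spin}^c(W',\xi')$ be the extension by the
canonical structure of $A$. Then
$\sw_{W'}(j(\mathfrak s))=\pm\sw_W(\mathfrak s)$.

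(S3) \cite[\S 2 and \S 6]{KMOS}.
Monopole Floer homology $\HM$, with coefficients in $\Z/2$, is a functor on closed
connected oriented $3$-manifolds and diffeomorphism classes of connected
cobordisms. For connected $\partial W$, let $\varphi_W\in\HM(\partial W)$ be the
image of the generator $1\in\HM(S^3)$ under $W$ minus a ball.
The pairing of $\varphi_W$ with the contact class of $\xi$ equals
$\sum_{\mathfrak s}\sw_W(\mathfrak s)$ modulo $2$.

(S4) \cite[\S 3.10 and \S 37]{KM2}.
As a representation of ${\rm SL}(3,\Z)$, each non-zero graded piece of $\HM(T^3)$
is $H^1(T^3;\Z/2)$ or $H^2(T^3;\Z/2)$.

(S5) (\cite{M}; see also \cite[\S 8.3]{GS}).
Let $W_0$ be the complement of an open tubular neighborhood of a regular fiber in
the rational elliptic surface $E(1)$.
Every orientation-preserving diffeomorphism of $\partial W_0=T^3$ extends to a
diffeomorphism of $W_0$.

\section{Dynamics of the holonomy outside a hedgehog}\label{sec:dyn}

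Let $f,g$ be as in Theorem \ref{thm:PM}.
Let $r>0$ be so small that $f$ and $g$ are univalent near $\overline{\D}_r$ and $0$
is the only fixed point of $f$ there.
Take $K\subset\D_r$, $\psi$, $F$ and $G$ as in that theorem.
Fix a strip $\Sigma=\{|\im\zeta|\le b\}$ near which $F^{\pm1}$ and $G^{\pm1}$ are
holomorphic and locally univalent.
We take $b$ so small that $\psi$ maps the upper half of $\Sigma$ into $\D_r$ and
the relations of Theorem \ref{thm:PM} (ii) hold there.
For a large integer $n$ we abbreviate
\[
m=m_n,\qquad J=J_n,\qquad R=q_{n+1}.
\]

The first lemma is a version for two commuting maps of the Denjoy--Yoccoz lemma
(cf.\ \cite{P2}). Nothing is assumed about the rotation number of $G$.

\begin{lemma}\label{lem:dist}
Fix an integer $L\ge1$ and $\ve\in(0,1)$. The following holds for all large $n$.
If $x\in\R$ and $|j|,|k|\le LR$, then $h=F^jG^k$ extends holomorphically to
$\{|\zeta-x|<2m(x)\}$, and
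\[
\phi_h(\sigma):=\frac{h(x+m(x)\sigma)-h(x)}{m(h(x))}
\]
satisfies $|\phi_h(\sigma)-\sigma|\le\ve$ on $\D_2$.
\end{lemma}

\begin{proof}
Write $F_n(y)=y+\kappa m(y)$, where $\kappa=\pm1$, and put
$a(y)=m(F_n^{-1}(y))/m(y)$.
Since $\|m'\|_\infty\to0$, we have $a\to1$ uniformly.
Every $h\in\langle F,G\rangle$ commutes with $F_n$, so
\begin{equation}\label{eq:three}
\phi_h(0)=0,\qquad\phi_h(\kappa)=\kappa,\qquad
\phi_h(-\kappa a(x))=-\kappa a(h(x)).
\end{equation}

Let $\mathcal S$ denote the Schwarzian derivative.
There is $\delta>0$ with the following property for large $n$: if $\phi_h$ is
holomorphic and locally univalent on $\D_2$ and $|\mathcal S\phi_h|\le\delta$, then
\begin{equation}\label{eq:close}
|\phi_h-{\rm id}|\le\ve\quad\text{and}\quad|\phi_h'-1|\le\ve\quad\text{on }\D_2 .
\end{equation}
To see this, write $\phi_h=T\circ(y_1/y_2)$ with $T$ a M\"obius map, where
$y_1,y_2$ solve $y''+\frac12(\mathcal S\phi_h)y=0$ with initial data $(0,1)$ and
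$(1,0)$ at the origin.
By Gronwall's inequality along radii, $y_1/y_2$ is $C^1$-close to the identity on
the whole of $\D_2$ when $\delta$ is small.
By \eqref{eq:three}, $T$ is then close to the identity too.

Consider a word $h_l=A_l\circ\dots\circ A_1$ $(0\le l\le\ell)$ in the letters
$F^{\pm1},G^{\pm1}$, and put $x_l=h_l(x)$.
Let $C_0$ bound the Schwarzian derivatives of the four letters on $\Sigma$, and
suppose that
\begin{equation}\label{eq:sum}
4C_0\sum_{l<\ell}m(x_l)^2\le\delta .
\end{equation}
We claim that each $\phi_{h_l}$ is holomorphic on $\D_2$ and satisfies
\eqref{eq:close}. Assume this for $l<l_0$.
For these $l$, the map $h_l$ sends $\{|\zeta-x|<2m(x)\}$ into
$\{|\zeta-x_l|<3m(x_l)\}\subset\Sigma$.
So $h_{l_0}$ is defined and locally univalent on the first disc, and the chain rule
gives
\[
|\mathcal S\phi_{h_{l_0}}|\le C_0\sum_{l<l_0}m(x_l)^2|\phi_{h_l}'|^2\le\delta .
\]
This proves the claim by induction.

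It remains to represent $F^jG^k$ by a word that satisfies \eqref{eq:sum}.
By \eqref{eq:tile}, the sum of $m^2$ over $R$ consecutive points of an $F$-orbit is
at most $\|m\|_\infty$. As $F$ and $G$ commute,
\[
\sum_{0\le\nu<R}\ \sum_{|l|\le LR}m(G^lF^\nu(x))^2\le(2LR+1)\|m\|_\infty .
\]
Choose $\nu$ for which the inner sum is at most $3L\|m\|_\infty$, and use the word
$F^{j-\nu}G^kF^\nu$.
Along it the sum of $m^2$ is at most $(4L+2)\|m\|_\infty$, which tends to $0$.
\end{proof}

Put
\[
\Delta(x)=\{x+m(x)\sigma:|\sigma-i|\le3/4\},\qquad
\Delta^*(x)=\bigcup_{x'\in J(x)}\Delta(x'),
\]
and let $\Gamma_n=\{\psi(x+im(x)):x\in\R\}$.
This is a Jordan curve in $\D_r$ that surrounds $K$.
Any given point of $\C\setminus K$ lies outside $\Gamma_n$ for large $n$.

\begin{lemma}\label{lem:diam}
The diameter of $\psi(\Delta^*(x))$ tends to $0$ as $n\to\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
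Since $\|m'\|_\infty\to0$, for large $n$ the set $\Delta^*(x)$ lies in the rectangle
$|\re\zeta-x|\le2m(x)$, $m(x)/5\le\im\zeta\le2m(x)$.
If $y=\im\zeta<1/2$, then $\psi$ is injective on the disc of radius $y$ about
$\zeta$. Hence $\pi y^2|\psi'(\zeta)|^2$ is at most the area of
$\psi(\{0<\im<2y\})$, and this area tends to $0$ with $y$.
\end{proof}

The next fact is due to P\'erez-Marco. We include the short proof.

\begin{lemma}\label{lem:int}
$K$ has empty interior.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dist} with $L=1$ and $\ve=1/2$.
It gives $F^j(x+im(x))\in\Delta(F^j(x))$ for $0\le j\le q_n$, so
$f^j(\Gamma_n)\subset\D_r$.
By induction on $j$ and the maximum principle, these iterates are defined inside
$\Gamma_n$ as well.
Lemma \ref{lem:diam} shows that $\max_{\Gamma_n}|f^{q_n}-{\rm id}|\to0$.
Therefore $f^{q_n}\to{\rm id}$ on $K$.

Let $O$ be a component of $\Int K$. It is bounded and simply connected.
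As $f$ permutes the components, $f^{q_n}(O)=O$ for all large $n$.
Since $q_n$ and $q_{n+1}$ are coprime, $f(O)=O$.
An automorphism of a disc with a recurrent orbit has a fixed point, so $0\in O$.
A Riemann map of $(O,0)$ then linearizes $f$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:ext}}

A germ with a Cremer iterate is itself a Cremer germ.
So we may write $Y=\C/(\Z+\Z\tau)$, $\im\tau>0$, in such a way that the holonomy
$f$ along $[0,1]$ is a Cremer germ.
Let $g$ be the holonomy along $[0,\tau]$.
Put $P=\{a+b\tau:|a|,|b|\le1/2\}$, and fix $r_0>0$ with
$\overline\D_{r_0}\subset\Int P$.

\subsection{Two lemmas}
There need not be a holomorphic retraction onto $Y$.
The following substitute is enough (compare \cite[\S 4]{CFSTZ}).

\begin{lemma}\label{lem:retr}
After shrinking $V$, there is a smooth retraction $\pi\colon V\to Y$ whose fibers
are complex curves transverse to $\mathcal F$, and whose restriction to each leaf
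is an orientation-preserving local diffeomorphism of dilatation at most $2$.
\end{lemma}

\begin{proof}
Take local holomorphic retractions $\pi_j$ onto open sets covering $Y$, and a
subordinate partition of unity $\{\chi_j\}$ on $Y$.
For $x\in X$ near $y\in Y$, consider the equation
\[
\sum_j\chi_j(y)\,(\pi_j(x)-y)=0,
\]
in which the differences are read as small complex numbers.
By the implicit function theorem it has a unique solution $y=\pi(x)$ near $x$, and
$\pi$ is a smooth retraction.
For fixed $y$ the equation is holomorphic in $x$, so the fibers are complex curves.
The other assertions follow by continuity from $\pi|_Y={\rm id}$.
\end{proof}

\begin{lemma}\label{lem:pot}
There are constants $C_1,L_0>0$, depending only on $\tau$ and $r_0$, with the
following property.
Let $R\ge1$ be an integer, and let $z_k=j_k+k\tau$ $(1\le k\le R)$ with integers
$|j_k|<R$.
Let $Z$ be a $2$-quasiconformal homeomorphism of $\C$ with $Z(0)=0$ and $Z(R)=1$,
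and put
\[
u(z)=\frac1R\sum_{k=1}^R\log|Z(z)-Z(z_k)| .
\]
Then $P$ and the discs $\{|z-z_k|\le r_0\}$ lie in $\D_{L_0R}$, and
\begin{enumerate}
\item[(a)] $u\le C_1$ on $P$;
\item[(b)] $u(z)\ge-C_1$ if $|z-z_k|\ge r_0$ for all $k$;
\item[(c)] $u(z)\ge C_1+\log2$ if $|z|\ge L_0R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $z\mapsto Z(Rz)$ are $2$-quasiconformal and fix $0$ and $1$.
Such maps are uniformly bounded on bounded sets and tend to infinity uniformly.
Their inverses are uniformly H\"older of exponent $1/2$ on bounded sets
\cite[Ch.~II]{LV}.
Since $|z_k|\le(1+|\tau|)R$, we get (a), and also
\[
|Z(z)-Z(z_k)|\ge c\min\{1,|z-z_k|/R\}^2\qquad(z\in\C).
\]
Let $z$ be as in (b), and let $t_1\le\dots\le t_R$ be its distances to the points
$z_k$. Looking at imaginary parts, we find
$l\le1+2t_l/\im\tau\le(1/r_0+2/\im\tau)t_l$.
Thus $t_l\ge c'l$ for some $c'\in(0,1)$, and
\[
u(z)\ge\log(cc'^2)+\frac2R\log\frac{R!}{R^R}\ge\log(cc'^2)-2 .
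\]
This gives (b). Once $C_1$ is fixed, (c) and the inclusions hold for large $L_0$.
\end{proof}

\subsection{The bound on the quasi-invariant curves}
Let $w$ be a coordinate on $\pi^{-1}(0)$ that vanishes on $Y$.
Let $E(z,w)$ be the endpoint of the lift of the segment $[0,z]$ to the leaf through
$w$. The map $E$ is smooth, and it is holomorphic in $w$.
Choose $r$ as in \S\ref{sec:dyn}, so small that
\begin{equation}\label{eq:E}
E(z+1,w)=E(z,f(w)),\qquad E(z+\tau,w)=E(z,g(w))
\end{equation}
near $P\times\overline\D_r$, all terms being defined and lying in $V$.
We keep the notation of \S\ref{sec:dyn}.

Let $\Phi$ be psh on $V\setminus Y$.
By the removable singularity theorem \cite[Ch.~I, (5.24)]{D}, it suffices to bound
$\Phi$ from above near $Y$.
For this we may replace $\Phi$ by $\max\{\Phi,0\}$. Put $d=\max_K|w|>0$ and
\[
M=\max\{\Phi(E(z,w)):z\in P,\ d/2\le|w|\le r\}<\infty .
\]

\begin{proposition}\label{prop:band}
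For all large $n$, we have $\Phi\le M$ on $E(P\times\Gamma_n)$.
\end{proposition}

\begin{proof}
\textit{Step 1. The band.}
Put $\eta=e^{-2C_1}/4$.
Fix an integer $L$, independent of $R$, such that $\overline\D_{L_0R}$ lies in the
interior $Q$ of $\bigcup_{|j|,|k|\le LR}(j+k\tau+P)$.
Let $n$ be so large that Lemma \ref{lem:dist} holds with this $L$ and
$\ve=\eta/2$, that each $\Delta(x)$ lies in $\Sigma$, and that the diameters in
Lemma \ref{lem:diam} are less than $d/2$. Put
\[
B=\{x+m(x)\sigma:x\in\R,\ |\sigma-i|\le\eta\}.
\]
The set $E(P\times\psi(B))$ is compact, is disjoint from $Y$, and contains
$E(P\times\Gamma_n)$.
On it $\Phi$ attains a finite maximum $M^*$, say at
$E(z_0,\psi(x+m(x)\sigma_0))$ with $z_0\in P$ and $|\sigma_0-i|\le\eta$.
We fix this $x$, and we shall prove that $M^*\le M$.

\textit{Step 2. A long flow box.}
Let $\Delta_0=\{|\sigma-i|<1/2\}$.
Define $H\colon Q\times\Delta_0\to V\setminus Y$ by
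\[
H(j+k\tau+z,\sigma)=E\bigl(z,\psi(F^jG^k(x+m(x)\sigma))\bigr)\qquad(z\in P).
\]
By Lemma \ref{lem:dist}, the argument of $\psi$ lies in $\Delta(F^jG^k(x))$.
By \eqref{eq:E}, the formulas for adjacent parallelograms agree.
So $H$ is a local diffeomorphism. It sends the sets $\{\sigma={\rm const}\}$ into
leaves and the sets $\{z={\rm const}\}$ holomorphically into fibers of $\pi$.
Since $\ve=\eta/2$,
\begin{equation}\label{eq:outer}
\Phi\circ H\le M^*\qquad\text{where }|\sigma-i|\le\eta/2 .
\end{equation}

As $\Gamma_n$ surrounds $K$, there is $x^*$ with $|\psi(x^*+im(x^*))|\ge d$.
Then $|\psi|\ge d/2$ on $\Delta^*(x^*)$.
By \eqref{eq:tile}, for each $k=1,\dots,R$ there is $j_k$ with $|j_k|<R$ and
$F^{j_k}G^k(x)\in J(x^*)+\Z$. With $z_k=j_k+k\tau$, we obtain
\begin{equation}\label{eq:holes}
\Phi\circ H\le M\qquad\text{on }\{|z-z_k|\le r_0\}\times\Delta_0 .
\end{equation}

\textit{Step 3. Holomorphic coordinates.}
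Give $Q\times\Delta_0$ the complex structure pulled back by $H$.
The function $\sigma$ is holomorphic, because it is constant on the leaves and
holomorphic on the transversals.
By Lemma \ref{lem:retr}, the $(1,0)$-forms are spanned by $d\sigma$ and a form
$dz+\mu\,d\bar z$ with $|\mu|\le1/3$.
Integrability gives $d\mu\wedge d\bar z\wedge dz\wedge d\sigma=0$, so $\mu$ is
holomorphic in $\sigma$.

Multiply $\mu$ by a cut-off function of $z$ that is supported in $Q$ and equals $1$
near $\overline\D_{L_0R}$.
Let $Z(\cdot,\sigma)$ be the $2$-quasiconformal homeomorphism of $\C$ with this
Beltrami coefficient, normalized by $Z(0,\sigma)=0$ and $Z(R,\sigma)=1$.
By the theorem of Ahlfors and Bers \cite{AB}, $Z$ is continuous and depends
holomorphically on $\sigma$.
Near $\overline\D_{L_0R}\times\Delta_0$, its distributional differential is
$Z_z(dz+\mu\,d\bar z)+Z_\sigma d\sigma$, which has type $(1,0)$.
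So $(Z,\sigma)$ is there an injective holomorphic map to $\C^2$.

\textit{Step 4. The maximum principle.}
Let $D$ be $\overline\D_{L_0R}$ minus the discs $\{|z-z_k|<r_0\}$, and note that
$z_0\in P\subset\Int D$. Consider the holomorphic function
\[
\Pi(z,\sigma)=(\sigma-i)^R\prod_{k=1}^R\bigl(Z(z,\sigma)-Z(z_k,\sigma)\bigr)
\]
and the curve
$\mathcal C=\{(z,\sigma)\in D\times\Delta_0:\Pi(z,\sigma)=\Pi(z_0,\sigma_0)\}$.
Let $u(\cdot,\sigma)$ be the function of Lemma \ref{lem:pot} for $Z(\cdot,\sigma)$.
Then $u$ is pluriharmonic near $D\times\Delta_0$.
On $\mathcal C$, part (a) of that lemma gives
\[
|\sigma-i|\,e^{u}=|\sigma_0-i|\,e^{u(z_0,\sigma_0)}\le\eta e^{C_1}.
\]
By (b), $|\sigma-i|\le1/4$ on $\mathcal C$.
So $\mathcal C$ is compact, and its boundary lies over $\partial D$.
By (c), $|\sigma-i|\le\eta/2$ at the points of $\mathcal C$ with $|z|=L_0R$.

For $\lambda>0$, apply the maximum principle on $\mathcal C$ to the psh function
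$\Phi\circ H-\lambda u$. By \eqref{eq:outer} and \eqref{eq:holes},
\[
M^*-\lambda C_1\le\max\{M+\lambda C_1,\ M^*-\lambda(C_1+\log2)\}.
\]
The second entry is smaller than the left-hand side.
Hence $M^*\le M+2\lambda C_1$, and we let $\lambda\to0$.
\end{proof}

\subsection{End of the proof}
Fix $z\in P$. The function $v(w)=\Phi(E(z,w))$ is subharmonic near
$\overline\D_r\setminus\{0\}$.
It is at most $M$ on $\partial\D_r$ and on $\Gamma_n$, and so also between these
curves. Letting $n\to\infty$, we get $v\le M$ on $\D_r\setminus K$.

By Lemma \ref{lem:int}, each $w_0\in K\setminus\{0\}$ lies in the closure of the
connected set $\C\setminus K$.
A connected set with more than one point is non-thin at each point of its closure
\cite[Theorem 3.8.3]{R}. Thus
$v(w_0)=\limsup_{w\to w_0,\,w\notin K}v(w)\le M$.
Since $E(P\times\D_r)$ is a neighborhood of $Y$, the function $\Phi$ is bounded
above near $Y$. \qed

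\section{Proof of Theorem \ref{thm:beta} and Corollary \ref{cor:genus}}

\subsection{Pseudoconvex neighborhoods}

\begin{proposition}\label{prop:flat}
Let $(V,\omega)$ be a connected non-compact K\"ahler surface.
Let $D\Subset V$ be a locally pseudoconvex domain that contains a connected smooth
compact curve $Y$ with $(Y^2)=0$. Then $[Y]|_D$ has a flat Hermitian metric.
\end{proposition}

\begin{proof}
Fix a smooth metric $h_0$ on $[Y]$, with Chern form $\theta$.
Take $\rho$ as in (P1).
For a regular value $c>\max_Y\rho$, let $D_c$ be the component of $\{\rho<c\}$ that
contains $Y$. Solve the Dirichlet problem
\[
(\theta+dd^cv_c)\wedge\omega=0\ \text{ on }D_c,\qquad
v_c=\log|s|_{h_0}\ \text{ on }\partial D_c .
\]
Put $\Theta_c=\theta+dd^cv_c$ and $G_c=v_c-\log|s|_{h_0}$.
Then $dd^cG_c=\Theta_c-\delta_Y$, where $\delta_Y$ is the current of integration.
The function $G_c$ is harmonic off $Y$, tends to $+\infty$ along $Y$, and vanishes
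on $\partial D_c$. So it is positive on $D_c$.

By the maximum principle, $v_c$ increases with $c$.
For the same reason it is bounded above by the solution of the same problem on a
fixed smooth domain $D'$ with $D\Subset D'\Subset V$.
By Harnack's theorem, $v_c$ converges in $C^\infty_{\rm loc}(D)$ to a function $v$
as $c\to\infty$. Moreover, $I(c)=\int_Yv_c\,\omega$ is increasing and bounded.

Near $\partial D_c$ write $G_c=a\cdot(c-\rho)$, with $a$ smooth.
Pulled back to $\partial D_c$, we have $d^cG_c=-a\,d^c\rho$, and hence
$d^cG_c\wedge dd^cG_c=a^2d^c\rho\wedge dd^c\rho$.
Since $\int_Y\Theta_c=(Y^2)=0$, Stokes' theorem gives
\[
\int_{D_c}\Theta_c\wedge\Theta_c=\int_{\partial D_c}a^2\,d^c\rho\wedge dd^c\rho
\ \ge\ -C\int_{\partial D_c}a^2\,d^c\rho\wedge\omega .
\]
The real $(1,1)$-form $\Theta_c$ is primitive.
So the left-hand side equals $-\|\Theta_c\|^2_{L^2(D_c)}$.

The last integral is $I'(c)$.
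Indeed, $v_c$ depends smoothly on $c$ in the open set of regular values.
The function $k=\partial v_c/\partial c$ is harmonic and equals $a$ on
$\partial D_c$, so Green's formula yields
\[
I'(c)=\int_Yk\,\omega=-\int_{\partial D_c}k\,d^cG_c\wedge\omega
=\int_{\partial D_c}a^2\,d^c\rho\wedge\omega .
\]
Therefore $\|\Theta_c\|^2_{L^2(D_c)}\le CI'(c)$.
Almost every $c$ is a regular value, and $\int^\infty I'(c)\,dc<\infty$.
Hence $\|\Theta_c\|_{L^2(D_c)}\to0$ along some sequence $c\to\infty$.
It follows that $\theta+dd^cv=0$, that is, $h_0e^{-2v}$ is flat on $D$.
\end{proof}

\subsection{Functions of polynomial growth}
Let $V$ be a small tubular neighborhood of $Y$.
We may assume that it carries a K\"ahler form $\omega$.
Indeed, the line bundle of a small transverse disc has degree one on $Y$, so it has
a metric whose Chern form $\alpha$ is positive on $T_Y$.
For large $C$, the form $\alpha+C\,dd^c|s|_{h_0}^2$ is K\"ahler near $Y$.

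Let $\mathcal P$ be the set of psh functions $\Psi\ge0$ on $V\setminus Y$ that
vanish outside a compact subset of $V$ and are $O(d_Y^{-a})$ for some $a$.
It is stable under sums, under squaring, and under $\Psi\mapsto\max\{\Psi-1,0\}$.

\begin{lemma}\label{lem:MA}
Suppose that $(Y,X)$ is not of type $(\alpha)$, and let $\Psi\in\mathcal P$.
Then $(dd^c\Psi)^2=0$, and the current $d\Psi\wedge d^c\Psi$ is closed on
$V\setminus Y$.
\end{lemma}

\begin{proof}
Fix $n>2a+2$, and take defining functions with $t_{jk}w_k=w_j+O(w_j^{n+3})$.
Patch the functions $-\log|w_j|$ by a partition of unity.
The result $u$ is smooth on a punctured neighborhood and satisfies
\[
u=-\log d_Y+O(1),\qquad du=O(e^u),\qquad\theta:=dd^cu=O(e^{-nu}).
\]
Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Take $\chi_1\in C_c^\infty(\R)$ with $\chi_1\ge|\chi'|+|\chi''|$.
For large $t$, let $\kappa_t=\chi(u-t)$, extended by $1$ away from $Y$, and let
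\[
\beta_t=\chi_1(u-t)\,(du\wedge d^cu+Ce^{-nt}\omega)\ge0 .
\]
For a suitable $C$ independent of $t$, we have $-dd^c\kappa_t\le\beta_t$. Also
\[
dd^c\bigl(\chi_1(u-t)\,du\wedge d^cu\bigr)
=-\bigl(\chi_1'(u-t)\,du\wedge d^cu+\chi_1(u-t)\,\theta\bigr)\wedge\theta,
\]
so $dd^c\beta_t=O(e^{(2-n)t})$. By (P3),
\begin{align*}
\int\kappa_t(dd^c\Psi)^2&=-\int d\Psi\wedge d^c\Psi\wedge dd^c\kappa_t
\le\frac12\int dd^c\Psi^2\wedge\beta_t\\
&=\frac12\int\Psi^2\,dd^c\beta_t=O(e^{(2a+2-n)t}).
\end{align*}
Letting $t\to\infty$ proves the first assertion.

Put $T=dd^c\Psi$. The first assertion, applied to $\Psi+\Psi^2$, gives
$dd^c\Psi^2\wedge T=0$.
Locally, take smooth psh functions $\Psi_\nu\downarrow\Psi$. Then
\[
0\le d\Psi_\nu\wedge d^c\Psi_\nu\wedge T\le\tfrac12dd^c\Psi_\nu^2\wedge T
\longrightarrow0 .
\]
By the Cauchy--Schwarz inequality, $d(\Psi_\nu T)=d\Psi_\nu\wedge T\to0$.
So $\Psi T$ is closed, and so is
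$d\Psi\wedge d^c\Psi=\frac12dd^c\Psi^2-\Psi T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:beta}}
(i) $\Rightarrow$ (ii). This is well known \cite{Br}.
Let $u=-\log|s|$ for a flat metric near $Y$, and let $t_0$ be large.
Let $\chi$ be smooth and convex, constant for $t\le t_0$ and equal to $t$ for
$t\ge t_0+1$. Extend $\chi(u)$ by that constant, and define $h$ by
$-\log|s|_h=\chi(u)$.

(ii) $\Rightarrow$ (iii) is trivial.

(iii) $\Rightarrow$ (iv). For a metric $h$ as in (iii), the function
$\Phi=-\log|s|_h=-\log d_Y+O(1)$ is psh off $Y$.
Theorem \ref{thm:U} (ii) excludes type $(\alpha)$.

(iv) $\Rightarrow$ (v). Take $V$ as in \S 5.2, so small that $\Phi$ is defined near
$\overline V\setminus Y$, and take $M>\max_{\partial V}\Phi$.
Then $\Psi=\max\{\Phi-M,0\}$ and $\Psi_1=\max\{\Psi-1,0\}$ belong to $\mathcal P$.
The function $v=\min\{\Psi,1\}$ equals $1$ near $Y$.
We regard it as a compactly supported element of $W^{1,2}(V)$.
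By Lemma \ref{lem:MA}, the positive current
\[
T=dv\wedge d^cv=d\Psi\wedge d^c\Psi-d\Psi_1\wedge d^c\Psi_1
\]
is closed, and it vanishes near $Y$.
Let $D$ be the component of $V\setminus{\rm supp}\,T$ that contains $Y$.
On $D$ we have $dv=0$, so $v=1$ almost everywhere.
Thus $D\Subset V$, and $D$ is locally pseudoconvex by (P2).

(v) $\Rightarrow$ (i) is Proposition \ref{prop:flat}. \qed

\subsection{Proof of Corollary \ref{cor:genus}}
By Theorem \ref{thm:beta}, it suffices to determine the type.
This is a formal uniqueness argument of the kind used in \cite{CLPT}.
A formal coordinate $\hat h$ that linearizes the Cremer germ also linearizes every
germ that commutes with it, and all the multipliers are unitary by \S 2.1.
Choose local first integrals $y_j$ that define $Y$ and are related to each other by
elements of the holonomy group.
The formal defining functions $\hat w_j=\hat h(y_j)$ satisfy
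$\hat w_j=t_{jk}\hat w_k$ with $t_{jk}\in{\rm U}(1)$.
Truncating $\hat h$ shows that the type is not $(\alpha)$.

A line bundle on $Y$ has at most one unitary flat structure.
Hence $N$ is non-torsion, and in type $(\beta)$ there would be convergent defining
functions with $w_j=t_{jk}w_k$.
The quotients $\hat w_j/w_j$ would then form a global formal function.
It is constant, because $H^0(Y,N^{-n})=0$ for all $n>0$.
So $\hat h$ would converge, a contradiction. \qed

\section{Proof of Theorem \ref{thm:alpha}}

The ``only if'' part is Theorem \ref{thm:U} (i).
Conversely, let $\Phi$ be smooth and strictly psh on $V\setminus Y$, with
$\Phi\to+\infty$ along $Y$.
Suppose first that $N$ is torsion and the type is not $(\alpha)$.
By Theorem \ref{thm:U} (iii), a power of suitable defining functions $w_j$ is a
holomorphic function near $Y$. Its small levels are compact curves, which is
incompatible with the existence of $\Phi$.
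So from now on we assume that $N$ is non-torsion, and we derive a contradiction.

\subsection{A rational model}

\begin{lemma}\label{lem:period}
There is a blow-up $S$ of $\mathbb P^2$ at nine distinct points of a smooth cubic
with the following properties.
The strict transform of the cubic is isomorphic to $Y$ and has normal bundle $N$.
If $\Omega$ is a meromorphic $2$-form on $S$ with divisor $-Y$, then
$\int_e\Omega\ne0$ for every non-zero $e\in H_2(S\setminus Y;\Z)$.
\end{lemma}

\begin{proof}
Embed $Y=\C/\Lambda$ as a cubic with a flex at $0$.
Write $N=\mathcal O_Y([0]-[q])$, where $q$ has infinite order.
Choose $\Z$-independent points $p_1,\dots,p_9\in Y$ with sum $q$, and blow them up.
The normal bundle of $Y$ in $S$ is then $N$.

There is an exact sequence
\[
0\to H_1(Y;\Z)\to H_2(S\setminus Y;\Z)\to Y^\perp\to0,
\]
where $Y^\perp\subset H_2(S;\Z)$ and the first map sends a loop to the tube over
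it. Normalize $\Omega$ so that its integral over this tube is the integral of $dz$
over the loop.
Let $\ell$ be the class of a line and $E_j$ the exceptional classes.
The group $Y^\perp$ is generated by the classes $E_j-E_k$ and $(\ell-E_1-E_2)-E_3$.
Each of them is the difference of two complex curves that meet $Y$ transversally at
one point. Join these curves by a thin tube over a path in $Y$.
Since $\Omega$ vanishes on complex curves, only the tube contributes to the period.
We find that if $e$ maps to $d\ell-\sum m_jE_j$, then
$\int_e\Omega\equiv\pm\sum m_jp_j$ modulo $\Lambda$.

Suppose that $\int_e\Omega=0$. Then all $m_j$ vanish, and so does
$d=\frac13\sum m_j$. Thus $e$ is a tube class of period zero, and $e=0$.
\end{proof}

\begin{lemma}\label{lem:J}
Neighborhoods of $Y$ in $X$ and in $S$ can be identified by a diffeomorphism, equal
to the identity on $Y$, so that the complex structures satisfy
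$J_X-J_S=O(d_Y^2)$.
\end{lemma}

\begin{proof}
It suffices to compare each surface with the total space of $N$.
Since $H^1(Y,T_Y\otimes N^{-1})=0$, we have $T_X|_Y\cong T_Y\oplus N$.
Take local biholomorphisms $\iota_j$ from $X$ to the total space of $N$ that are
the identity on $Y$ and induce this splitting.
The flat coordinates on $Y$ and on the fibers make that total space an affine
manifold, and $\iota_j-\iota_k=O(d_Y^2)$.
For a partition of unity $\{\chi_j\}$, the map $\iota=\sum\chi_j\iota_j$ is a
diffeomorphism near $Y$, and
$\bar\partial\iota=\sum_j(\iota_j-\iota_k)\,\bar\partial\chi_j=O(d_Y^2)$.
\end{proof}

\subsection{A parity lemma}
Let $W_0$ be as in (S5).

\begin{lemma}\label{lem:parity}
Let $W$ be a compact connected oriented $4$-manifold with connected contact
boundary. If $W$ contains $W_0$ in its interior, then
$\sum_{\mathfrak s}\sw_W(\mathfrak s)$ is even.
\end{lemma}

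\begin{proof}
By (S5) and functoriality, $\varphi_{W_0}\in\HM(T^3)$ is fixed by ${\rm SL}(3,\Z)$.
Neither representation in (S4) has a non-zero fixed vector, so $\varphi_{W_0}=0$.
The class $\varphi_W$ is the image of $\varphi_{W_0}$ under the cobordism
$W\setminus\Int W_0$, so it vanishes too. Now apply (S3).
\end{proof}

\subsection{End of the proof}
Shrink $V$ and regard it as an open subset of $S$ by Lemma \ref{lem:J}.
Let $\omega$ be a K\"ahler form on $S$. We may assume that it tames $J_X$ on $V$.
For $c\in\C$ put
\[
\omega_c=\omega+\re(c\,\Omega)\qquad\text{on }S\setminus Y .
\]
This form is closed and tames $J_S$, so it is symplectic.
Since $\Omega=O(d_Y^{-1})$, Lemma \ref{lem:J} gives, near $Y$,
\begin{equation}\label{eq:tame}
\omega_c(v,J_Xv)\ge(1-Cd_Y^2-C|c|\,d_Y)\,|v|^2 .
\end{equation}

After a small perturbation, $\Phi$ is a Morse function.
Let $V_0\Subset V$ be a tubular neighborhood of $Y$.
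By moving the nine points to the base points of a pencil, we identify
$S\setminus V_0$ with $W_0$.
For a regular value $t>\max_{\partial V_0}\Phi$, let $W_{(t)}$ be the component
containing $W_0$ of
\[
W_0\cup\{x\in V_0\setminus Y:\Phi(x)\le t\}.
\]
It is a compact manifold that contains $W_0$ in its interior.
The $J_X$-complex tangencies form a positive contact structure on
$\partial W_{(t)}$, and $\omega$ is a filling form.
By the maximum principle, every component of $S\setminus W_{(t)}$ meets $Y$.
So $S\setminus W_{(t)}$ is connected.
As $H_1(S)=0$, the Mayer--Vietoris sequence shows that $\partial W_{(t)}$ is
connected.

Fix one such $t$. By (S1) and Lemma \ref{lem:parity}, there is a non-zero
$e\in H_2(W_{(t)};\Z)$ with $\sw_{W_{(t)}}(\mathfrak s_\omega+e)\ne0$.
By (S1) again, $\int_e\omega>0$.
So $e$ is non-zero in $H_2(S\setminus Y;\Z)$, and $\int_e\Omega\ne0$ by
Lemma \ref{lem:period}. We can therefore choose $c\in\C$ with
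\[
\int_e\omega_c=0 .
\]

Now let $t'>t$ be a large regular value.
Then $\partial W_{(t')}$ is close to $Y$.
By \eqref{eq:tame}, the forms $\omega_{\lambda c}$ $(0\le\lambda\le1)$ are all
filling forms of $W_{(t')}$. Hence $\mathfrak s_{\omega_c}=\mathfrak s_\omega$ on
$W_{(t')}$.

The manifold $A=W_{(t')}\setminus\Int W_{(t)}$, with the form $dd^c\Phi$ taken for
$J_X$, is a symplectic cobordism. The Liouville flow makes it a symplectization near
$\partial W_{(t)}$.
The critical points of $\Phi$ have index at most $2$.
So $A$ is built from $\partial W_{(t')}$ with handles of index at least $2$, and
$H^1(A,\partial W_{(t')})=0$. Thus (S2) applies.
Both $\omega$ and $dd^c\Phi$ tame $J_X$ on $A$, so
$j(\mathfrak s_\omega+e)=\mathfrak s_\omega+e$. We conclude that
\[
\sw_{W_{(t')}}(\mathfrak s_{\omega_c}+e)\ne0,\qquad
e\ne0\ \text{ in }H_2(W_{(t')};\Z),\qquad\int_e\omega_c=0 .
\]
This contradicts (S1). \qed

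\vskip3mm
Theorems \ref{thm:ext}, \ref{thm:beta} and \ref{thm:alpha} support a positive answer
to the following question, which we leave open.

\begin{question}\label{q}
If $(Y,X)$ is of type $(\gamma)$, does every psh function on a punctured
neighborhood of $Y$ extend across $Y$?
\end{question}

\end{document}
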